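# Vanishing corrections to the position of Fisher–KPP fronts for initial data with tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** For initial data with tails $x^{k+1}e^{-x}$ or $x^\nu e^{-\lambda x}$, the position of the Fisher–KPP front was known up to $o(1)$. We compute the vanishing corrections for all $k$ and $\nu$. For every datum with $\int_0^\infty xe^xu_0<\infty$, we expand the position into universal terms, one explicit tail term and an $O(1/t)$ error. This gives necessary and sufficient conditions for the Ebert–van Saarloos term and for the $(\log t)/t$ term. It also proves the conjecture that the Berestycki–Brunet–Derrida expansion holds exactly when $\int_0^\infty x^3e^xu_0<\infty$.

## 1. Introduction

Consider
$$u_t=u_{xx}+f(u),\qquad u(0,\cdot)=u_0,$$
where $u_0:\mathbb R\to[0,1]$ is measurable and not a.e. zero. We scale so that $f'(0)=1$. Throughout, $f$ satisfies Bramson's conditions: for some $\varepsilon\in(0,\frac14]$,
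$$f\in C^1[0,1],\quad f(0)=f(1)=0,\quad f>0\text{ on }(0,1),\quad 0\le 1-f'(u)\le Cu^{4\varepsilon}.\tag{B}$$
Let $U$ be the travelling wave of speed 2, translated so that $U(z)=(Az+o(1))e^{-z}$ as $z\to\infty$. The constant $A>0$ depends only on $f$. Put
$$m(t)=\sup\{x:u(t,x)\ge U(0)\},\qquad v_0(y)=e^yu_0(y).$$

### 1.1 Previous results

Zhang [15] considers data which satisfy, for large $x$, one of
$$a_1x^{k+1}e^{-x}\le u_0\le a_2x^{k+1}e^{-x},\tag{H1}$$
$$a_1x^{\nu}e^{-\lambda x}\le u_0\le a_2x^{\nu}e^{-\lambda x},\qquad 0<\lambda<1,\tag{H2}$$
with $0<a_1\le a_2$. She locates the front up to $O(1)$; see also Alfaro, Giletti and Xiao [1]. When $a_1=a_2$ or $k<-3$ she locates it up to $o(1)$, giving PDE proofs of theorems of Bramson [7]. Her $o(1)$ theorems assume that $f\in C^2$ and that $f(s)/s$ is nonincreasing, which implies (B).

The finer expansion
$$m(t)=2t-\frac32\log t+x_\infty-\frac{3\sqrt\pi}{\sqrt t}+\mu_*\frac{\log t}{t}+\rho(t),\qquad \mu_*=\frac98(5-6\log2),\tag{1.1}$$
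is known for $f=u-u^2$ and compact perturbations of a step. The $t^{-1/2}$ term was predicted by Ebert and van Saarloos [10] and proved by Nolen, Roquejoffre and Ryzhik [14]. Graham [12] proved $\rho=O(1/t)$ and also described the order $1/t$. An, Henderson and Ryzhik [2] proved convergence in shape at rate $1/t$ for data that vanish on a half-line and are steeper than the wave.

For data with tails, Berestycki, Brunet, Harris and Roberts [6] found vanishing corrections in a linear model with a prescribed absorbing boundary. Berestycki, Brunet and Derrida [4, 5] predicted (1.1), and its dependence on the tail, by non-rigorous singularity analysis. Brunet [8] states the conjecture that, under (B), $\rho=O(1/t)$ if and only if $\int_0^\infty y^3v_0<\infty$, and gives an argument for necessity. To my knowledge, sufficiency and the tail-dependent corrections were open for the nonlinear equation.

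### 1.2 Results

**Theorem A.** Suppose $\int_0^\infty yv_0\,dy<\infty$, and set
$$D(t)=\int_0^\infty y\,v_0(y)\big(1-e^{-y^2/4t}\big)dy.$$
There is $x_\infty\in\mathbb R$ such that (1.1) holds with
$$\rho(t)=-(1+o(1))\frac{D(t)}{Z}+O\Big(\frac1t\Big),\qquad Z=2\sqrt\pi Ae^{x_\infty}.$$
Consequently:

1. $\rho=o(t^{-1/2})$ if and only if $\int_R^\infty yv_0=o(1/R)$.
2. $\rho=o(t^{-1}\log t)$ if and only if $\int_0^Ry^3v_0=o(\log R)$.
3. $\rho=O(1/t)$ if and only if $\int_0^\infty y^3v_0<\infty$.

Item 3 is the conjecture. The conditions in items 1 and 2 are strictly weaker than finiteness of the second and third moments, as the tails $v_0=y^{-3}/\log y$ and $v_0=y^{-4}/\log y$ show.

Theorem A covers (H1) with $k<-3$. If $v_0\sim\alpha y^{k+1}$, then $D\sim\alpha2^{k+2}|\Gamma(\frac{k+3}2)|\,t^{(k+3)/2}$ for $-5<k<-3$, $D\sim\frac{\alpha\log t}{8t}$ for $k=-5$, and $D=O(1/t)$ for $k<-5$.

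For the remaining $k$, define
$$L_j(t)=\int_0^\infty y^je^{-y^2/4t}v_0(y)\,dy,\qquad \beta(k)=\frac{\Gamma(1+k/2)}{\Gamma((k+1)/2)},$$
$$Q_k(\xi)=\beta(k)\xi+k\beta'(k)\quad(k\ne-2),\qquad Q_{-2}(\xi)=\frac{\xi^2/4+(1-\log2)\xi}{\sqrt\pi}.$$

**Theorem B.** Assume (H1) with $k\ge-3$. In each statement $C_*$ is a constant depending on $f$ and $u_0$.

(a) For arbitrary $a_1\le a_2$,
$$m(t)=2t-\frac32\log t+\log\frac{L_1(t)+C_*}{2\sqrt\pi A}+O\Big(\frac{\log^2t}{\sqrt t}\Big).$$

(b) Let $a_1=a_2=\alpha$ and $k>-3$. Put $\xi(t)=\frac k2\log t+\log\frac{\alpha2^{k+1}\Gamma((k+3)/2)}{\sqrt\pi A}$. For every $0<\theta<\min(\frac12,\frac{k+3}2)$,
$$m(t)=2t+\xi(t)+\log\Big(1+\frac{Q_k(\xi(t))}{\sqrt t}+\frac{C_*}{t^{(k+3)/2}}\Big)+O(t^{-1/2-\theta}).$$

(c) Let $a_1=a_2=\alpha$ and $k=-3$. Then
$$m(t)=2t-\frac32\log t+\log(\log t+C_*)+\log\frac{\alpha}{4\sqrt\pi A}-\frac{6\sqrt\pi+o(1)}{\sqrt t}.$$

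Thus the Ebert–van Saarloos coefficient doubles at $k=-3$. The next theorem transfers these expansions to the profile and to all level sets.

**Theorem C.** Let $M(R)=1+\int_0^Ryv_0$, and assume $M(2R)\le CM(R)$ for all $R>0$. (This holds in Theorems A and B.) For large $t$, the function $m$ is $C^1$, $\dot m=2+O(1/t)$, and
$$|u(t,m(t)+z)-U(z)|\le Ct^{-1}e^{-z/2}\qquad(z\in\mathbb R).$$
In particular, $\sup\{x:u(t,x)\ge\vartheta\}=m(t)+U^{-1}(\vartheta)+O(1/t)$ for each $\vartheta\in(0,1)$. If $f'(1)<0$, then also $\sup_{x\ge0}|u(t,x)-U(x-m(t))|\le C/t$. The rate cannot be $o(1/t)$, even on $|z|\le1$, unless $m(t)=2t+o(\log t)$.

For (H2), put $c_\lambda=\lambda+1/\lambda$ and $\mu=1/\lambda-\lambda$. Let $U_\lambda$ be the wave of speed $c_\lambda$ with $U_\lambda(z)\sim e^{-\lambda z}$. Write $p_t(y)=(4\pi t)^{-1/2}e^{-y^2/4t}$ and $\Phi(t,\cdot)=p_t*(e^{\lambda\,\cdot}u_0)$.

**Theorem D.** Under (H2), for large $t$,
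$$|u(t,c_\lambda t+\xi(t)+z)-U_\lambda(z)|\le Ct^{-\theta}(1+e^{-z})\qquad(z\in\mathbb R),$$
with $\theta=\frac12$ and $\xi(t)=\lambda^{-1}\log\Phi(t,\mu t+\frac\nu\lambda\log t)$. If $u_0=\alpha x^\nu e^{-\lambda x}(1+O(1/x))$, the same holds with $\theta=1$ and
$$\xi(t)=\frac\nu\lambda\log t+\frac1\lambda\log(\alpha\mu^\nu)+\frac{\nu^2}{\lambda^2\mu}\frac{\log t}t.$$
In both cases, if $f'(1)<0$, the error is $O(t^{-\theta})$ uniformly on $x\ge0$.

### 1.3 Method and quoted facts

We first locate the front up to $O(1)$ with moving Dirichlet boundaries, following [13]. A barrier for $u_t+2u_x$ then gives Theorem C. The idea that $O(1)$ information suffices for the rate $1/t$ appears, with a different proof, in [2]. Theorem C reduces the equation to the free boundary model of [4], plus a small localized source. We analyse that model through heat potentials, as for the Stefan problem [11, Ch. 8].

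We use standard parabolic theory and the following facts.

**(F1)** The waves exist, have strictly negative derivative, and have the asymptotics stated above [7].

**(F2)** Every nonzero solution with values in $[0,1]$ tends to 1 uniformly on $|x|\le t$ [3].

**(F3)** Let $\gamma\in C^2[0,\infty)$ satisfy $\gamma(0)=0$ and $|\gamma^{(j)}(t)|\le C(1+t)^{-j}$ for $j=1,2$. The Dirichlet heat kernel of the region to the right of $\gamma$, from $(0,y)$ to $(t,\gamma(t)+z)$, is bounded above and below by positive constant multiples of
$$e^{\gamma(t)(y-z)/2t}\,p_t(z-y)\,(1-e^{-zy/t}),$$
uniformly in $t,y,z>0$. This is the kernel formula of [6, §3] together with the bound $K_1\le\psi_t\le K_2$ of [6, §5.1].

Positive constants $c,C$ may depend on $f$ and $u_0$, and "const" denotes a number independent of $t$. Sections 2–6 assume the doubling condition of Theorem C.

## 2. The position up to $O(1)$

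Let $g(u)=u-f(u)$, extended by 1 for $u>1$. It is nondecreasing. The function $v(t,y)=e^yu(t,2t+y)$ solves
$$v_t=v_{yy}-G,\qquad G=e^yg(e^{-y}v),\qquad 0\le G\le C(e^{-y}v)^{4\varepsilon}v.\tag{2.1}$$
In formulas involving $y$, the function $u$ is evaluated at $x=2t+y$.

Fix $n$ such that $M(\tau R)\le C\tau^nM(R)$ for $\tau\ge1$. The function $\tau\mapsto\log M(e^{\tau/2})$ has bounded increments on unit intervals. Mollifying it and setting $\tau=\log(1+t)$, we obtain a smooth $\sigma_0$ with
$$\sigma_0(0)=0,\qquad e^{\sigma_0(t)}\asymp(1+t)^{-3/2}M(\sqrt t),\qquad|\sigma_0^{(j)}|\le C_0(1+t)^{-j}\quad(j=1,2).$$
In Lemmas 1 and 2, $z=y-\sigma_0(t)$. We have
$$(\partial_t-\partial_y^2)\big(e^{\sigma_0}\psi(t,z)\big)=e^{\sigma_0}\mathcal L\psi,\qquad\mathcal L\psi=\psi_t-\psi_{zz}+\dot\sigma_0(\psi-\psi_z).$$

**Lemma 1.** For $t\ge1$,
$$v\le Ce^{\sigma_0}(1+z_+)(1+z_+/\sqrt t)^n.\tag{2.2}$$
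For each $\vartheta<1$ there is $\Lambda>0$ such that, for large $t$,
$$u(t,x)\ge\vartheta\quad\text{on }-t\le x\le2t+\sigma_0(t)-\Lambda.\tag{2.3}$$

*Proof.* Translating $u_0$ changes $M$ by a bounded factor and does not affect the conclusions. So we may assume $\int_0^1u_0>0$.

For $\gamma$ as in (F3), let $H$ solve the heat equation to the right of $\gamma$, with zero boundary values and datum $h_0=v_0$ or $h_0=v_0+\mathbf 1_{[0,2]}$. Since $|\gamma(t)|\le C\sqrt t$, the kernel in (F3) is at most $Czyt^{-3/2}e^{-(y-z)^2/8t}$. It is at least $czyt^{-3/2}$ when $y,z\le\sqrt t$. Summing over intervals of length $\sqrt t$ and using doubling gives, for $t\ge1$,
$$\begin{aligned}H(t,\gamma(t)+\zeta)&\le Ce^{\sigma_0}\zeta(1+\zeta/\sqrt t)^n&&(\zeta\ge0),\\ H(t,\gamma(t)+\zeta)&\ge ce^{\sigma_0}\zeta&&(0\le\zeta\le\sqrt t).\end{aligned}\tag{2.4}$$

*Upper bound.* Take $\gamma=\sigma_0$ and $h_0=v_0+\mathbf 1_{[0,2]}$. On $z=1$ we have $H\ge ce^{\sigma_0}$ for all $t>0$; for $t\le1$ this follows directly from (F3). Also $v\le e^{\sigma_0+z}$ everywhere, and $v$ is subcaloric. Hence $v\le CH$ on $z\ge1$, and (2.2) follows.

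*Lower bound at distance $\sqrt t$.* Take $\gamma=\sigma_0+\varepsilon^{-1}\log(1+t)$ and $h_0=v_0$. By (2.4), and by $H\le e^{t+y}$ for $t\le1$, we have $(e^{-y}H)^{4\varepsilon}\le C(1+t)^{-2}$. So $e^{-C't/(1+t)}H$ is a subsolution of (2.1) for large $C'$. Thus, for fixed $\delta\in(0,1]$ and large $t$,
$$v\ge ce^{\sigma_0}z\quad\text{at }z=\delta\sqrt t.\tag{2.5}$$

*Lower bound at the front.* Take $K\ge\max(1,C_0)$ and $K\delta^2=1$. On $0\le z\le\delta\sqrt t$ put
$$\psi=z-1+e^{-\varepsilon z}+Kz^3/t.$$
Then $z/2\le\psi\le2z$, $|\psi_z|\le4$ and $\psi_t\le0$. For $t\ge t_0$, with $t_0$ large,
$$\mathcal L\psi\le-\varepsilon^2e^{-\varepsilon z}-\frac{6Kz}t+\frac{C_0(2z+4)}t\le-\frac{\varepsilon^2}2e^{-\varepsilon z}.$$
By (2.1), $c_1e^{\sigma_0}\psi$ is a subsolution for small $c_1>0$. After decreasing $c_1$, it lies below $v$ on the parabolic boundary, by (2.5) and the positivity of $v(t_0,\cdot)$. Therefore $u\ge c$ for $1\le z\le2$ and $t\ge t_0$.

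Apply (F2) to the datum $c\mathbf 1_{[1,2]}$. It gives $\tau$ such that $u(t,2s+\sigma_0(s))\ge\vartheta$ for $t_0\le s\le t-\tau$. These points cover $[2t_0+\sigma_0(t_0),\,2t+\sigma_0(t)-\Lambda]$ for a fixed $\Lambda$. The rest of (2.3) is (F2) applied to $u$. ∎

## 3. Proof of Theorem C

For $\Lambda>0$ let $\phi(z)=\phi_0(z+\Lambda)$, where
$$\phi_0(z)=e^{z/2}\quad(z\le0),\qquad\phi_0(z)=\tfrac14(5+z-e^{-z})\quad(z\ge0).$$
Then $\phi\in C^{1,1}$ and $0<\phi'\le\min(\phi,\frac12)$. For $z\ge0$ we have $1+z/4\le\phi\le C(1+z)$. Moreover,
$$-\phi''+\tfrac12\mathbf 1_{z\le-\Lambda}\,\phi\ge c\,\phi\,\mathbf 1_{z\le1}\quad\text{a.e.}\tag{3.1}$$
Since $g'(1)\ge1$, (2.3) lets us choose $\Lambda$ so that $g'(u)\ge\frac12$ on $-2\log t\le z\le-\Lambda$ for large $t$.

**Lemma 2.** There is $\delta>0$ such that $|v_t|\le Ct^{-1}e^{\sigma_0}\phi(z)$ for $z\le\delta\sqrt t$ and large $t$.

*Proof.* The function $v_t$ is a continuous strong solution of
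$$(\partial_t-\partial_y^2+g'(u))v_t=0.\tag{3.2}$$
Let $\bar\phi=\phi-Kz_+^3/t$, with $K\ge1$ and $K\delta^2=\frac18$. On $z\le\delta\sqrt t$ we have $\phi/2\le\bar\phi\le\phi$, $|\bar\phi_z|\le\phi$ and $\bar\phi_t\ge0$. By (3.1) and $g'\ge0$, on $-2\log t\le z\le\delta\sqrt t$,
$$\mathcal L\bar\phi-\frac{\bar\phi}t+g'(u)\bar\phi\ge c\,\phi\mathbf 1_{z\le1}+\frac{6Kz_+}t-\frac{(2C_0+1)\phi}t.$$
Fix $K$ so large that the right side is nonnegative for $z\ge1$. For large $t$ it is also nonnegative for $z\le1$. So $t^{-1}e^{\sigma_0}\bar\phi$ is a positive supersolution of (3.2). It remains to check the lateral boundaries.

For $z\le-2\log t$, the boundedness of $u_t$ and $u_x$ gives $|v_t|\le Ce^{\sigma_0+z}\le Ct^{-1}e^{\sigma_0}\phi$.

At $z=\delta\sqrt t$ we use the interior estimate on backward parabolic cylinders,
$$\sup_{\mathcal Q_{R/2}}|\psi_y|\le CR^{-1}\sup_{\mathcal Q_R}|\psi|+CR\sup_{\mathcal Q_R}|\psi_t-\psi_{yy}|.\tag{3.3}$$
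Take the cylinder of radius $R=\delta\sqrt t/4$ at this boundary point. On its unit neighbourhood $\sigma_0$ varies by $O(1)$, and (2.2) gives $u\le C\sqrt te^{-z}$. Applying (3.3) to $u$ on unit cylinders gives the same bound for $|u_x|$. Since $G_y=G+e^yg'(u)u_x$, on $\mathcal Q_R$ we have
$$v\le Ce^{\sigma_0}\sqrt t,\qquad G+|G_y|\le Ce^{\sigma_0}e^{-c\sqrt t}.$$
Apply (3.3) to $v$ and then to $v_y$. This gives $|v_{yy}|\le Ce^{\sigma_0}/\sqrt t$ at the boundary point, and hence the same bound for $|v_t|$. The maximum principle, started at a large fixed time, finishes the proof. ∎

Put $\sigma(t)=m(t)-2t$. By Lemma 1, $\sigma=\sigma_0+O(1)$. From now on $z=y-\sigma(t)$. Let $V(z)=e^zU(z)$, so that $V''=e^zg(U)$. For fixed large $t$ set
$$d(z)=e^{-\sigma}v(t,\sigma+z)-V(z).$$
Then $d(0)=0$, and by Lemma 2,
$$d''-qd=e^{-\sigma}v_t=O(\phi/t)\quad\text{for }z\le\tfrac12\delta\sqrt t,\qquad q=\int_0^1g'(U+\tau(u-U))\,d\tau.$$
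Here $0\le q\le Ce^{-2\varepsilon z_+}$ by (2.2). After increasing $\Lambda$, we also have $q\ge\frac12$ on $[-2\log t,-\Lambda]$.

For $z\le-2\log t$ we have $|d|\le e^z\le e^{z/2}/t$. On $[-2\log t,0]$, (3.1) and the maximum principle give $|d|\le C\phi/t$. The equation on $[-1,0]$ then gives $|d'(0)|\le C/t$. For $0\le z\le\frac12\delta\sqrt t$, integrating twice yields
$$|d(z)|\le C(1+z)^3/t+z\int_0^zq|d|,$$
so $|d|\le C(1+z)^3/t$ by Gronwall's lemma. For larger $z$, (2.2) gives $|d|\le C(1+z)^{n+1}\le C(1+z)^{n+3}/t$. Altogether,
$$|d|\le Ct^{-1}e^{z/2},\qquad|qd|\le Ct^{-1}e^{-\varepsilon|z|},\qquad|d'(0)|\le C/t.\tag{3.4}$$
The first bound is the profile estimate. It implies the statement on level sets, since $U'<0$.

The equation also gives $d'=O(1/t)$ on bounded intervals, so $u_x\le-c$ there. With Lemma 1, this shows that $m(t)$ is the only point $x\ge0$ where $u=U(0)$. By the implicit function theorem and Lemma 2, $m$ is $C^1$ and $\dot\sigma=-(u_t+2u_x)/u_x=O(1/t)$.

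Suppose $f'(1)<0$. On $-t\le x\le m(t)-\Lambda$, with $\Lambda$ large, the difference $w=u-U(x-m(t))$ solves $w_t-w_{xx}+\tilde qw=O(1/t)$ with $\tilde q\ge c$. The barrier $C(t^{-1}+e^{-\delta'(x+t)})$, with $\delta'>0$ small, gives the uniform estimate.

Finally, suppose $\tilde u(t,z)=u(t,m(t)+z)$ equals $U+o(1/t)$ on $[-1,1]$. Testing its equation against a nonzero $0\le\psi\in C_c^\infty(-1,1)$ gives
$$\frac d{dt}\int\psi\tilde u=\dot\sigma\int\psi U'+o(1/t).$$
Integrating in time yields $\sigma=o(\log t)$. ∎

## 4. Integral identities for the position

Extend $\sigma$ from large times to a $C^1$ function on $[0,\infty)$, and define
$$a(t)=Ae^{\sigma(t)},\qquad F(t)=2\sqrt\pi\,t^{3/2}a(t).$$
We write $r=s/t$ and $\ell=\log t$. For large $t$ and $0<s\le t$,
$$F(t)\asymp M(\sqrt t),\quad a(s)\le\frac{CF(t)}{(1+s)^{3/2}},\quad|\sigma(s)-\sigma(t)|\le C\log\frac{1+t}{1+s}\le C|\log r|.\tag{4.1}$$

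Let $\Theta(z)=V(z)-Az_+$. Since $V''=O(e^{-\varepsilon|z|})$ and $\Theta(\pm\infty)=0$, we have $|\Theta|+|\Theta'|\le Ce^{-\varepsilon|z|}$. Set
$$W(t,y)=v(t,y)-e^{\sigma(t)}\Theta(y-\sigma(t)).$$
In the sense of distributions,
$$W_t-W_{yy}=-a\,\delta_{\sigma(t)}+E,\qquad E=e^\sigma V''(z)-G-\dot\sigma e^\sigma(\Theta-\Theta')(z).$$
The initial value is $W_0=v_0\mathbf 1_{y>0}+O(e^{-\varepsilon|y|})$. For large $t$, (3.4) gives
$$W(t,\sigma(t))=0,\qquad W_y(t,\sigma(t)^-)=e^\sigma d'(0)=O(a/t).\tag{4.2}$$
The source satisfies
$$|E(s,y)|\le Ca(s)\,s^{-3/4}(1+s)^{-1/4}e^{-\varepsilon|y-\sigma(s)|}.\tag{4.3}$$
For large $s$ this follows from (3.4), because $G-e^\sigma V''=e^\sigma qd$. For bounded $s$ and $y\le0$, use $G\le e^y$. For bounded $s$ and $y\ge0$, use $G\le Ce^{-2\varepsilon y}v^{1+2\varepsilon}$ and $v\le p_s*v_0\le Cs^{-1/2}(1+y)^n$.

Define the signed measure
$$\Omega(ds,dy)=\delta_0(ds)\,W_0(y)\,dy-a(s)\,ds\,\delta_{\sigma(s)}(dy)+E(s,y)\,ds\,dy.$$
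We call its three parts the *initial part*, the *layer* and the *source*. Duhamel's formula reads $W(t,x)=\int_{s<t}p_{t-s}(y-x)\,d\Omega$. Since $\sigma$ is $C^1$, the jump relation for a single-layer heat potential gives
$$2W_y(t,\sigma(t)^-)=-a(t)+\int_{s<t}\frac h{t-s}\,p_{t-s}(h)\,d\Omega,\qquad h=y-\sigma(t).$$
Put $\mathcal K_j=h^j(1-r)^{-j-1/2}e^{-h^2/4(t-s)}$ for $j=0,1$. Then (4.2) becomes
$$\int_{s<t}\mathcal K_0\,d\Omega=0,\qquad\int_{s<t}\mathcal K_1\,d\Omega=F(t)\big(1+O(1/t)\big).\tag{4.4}$$
By (4.3) and the identity $\int_0^\infty\frac{|h|}\tau p_\tau(h)\,d\tau=1$,
$$\int_{t/2}^t\!\int|\mathcal K_0E|\le CF(t)t^{-3/2},\qquad\int_{t/2}^t\!\int|\mathcal K_1E|\le CF(t)/t.\tag{4.5}$$

Let $\kappa_j(r)=(1-r)^{-j-1/2}-1$.

**Lemma 3.** Under the hypotheses of Theorem A or B,
$$F(t)=L_1(t)+T(t)+\mathrm{const}+O(F\ell^3/t),\tag{4.6}$$
where
$$T(t)=\frac{\sigma(t)L_2(t)}{2t}-\int_0^t\sigma a\,ds-\sigma(t)\int_0^t\kappa_0(r)a\,ds-\int_0^t(\sigma(s)-\sigma(t))\kappa_1(r)a\,ds.$$
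In particular,
$$F(t)=L_1(t)+\mathrm{const}+O(F\ell^2/\sqrt t).\tag{4.7}$$

*Proof.* Here $F$ is comparable to $1$, to $\log t$, or to a positive power of $t$. Add $\sigma(t)$ times the first identity in (4.4) to the second, a device from first-passage theory [9]. The resulting kernel is
$$(y-r\sigma(t))(1-r)^{-3/2}e^{-h^2/4(t-s)}.$$

*Initial part.* We have $e^{-h^2/4t}=e^{-y^2/4t}\big(1+\frac{y\sigma(t)}{2t}\big)+O(\ell^2t^{-1}e^{-y^2/8t})$. By doubling, the contribution is $L_1+\sigma L_2/2t+\mathrm{const}+O(F\ell^2/t)$.

*Layer.* Here $|h|+|\sigma(s)-r\sigma(t)|\le C\ell(1-r)$. Dropping the Gaussian therefore costs at most
$$C\ell^3t^{-1}\int_0^t(1-r)^{-1/2}a\,ds\le CF\ell^3/t.$$
What remains of the kernel equals $\sigma(s)+\sigma(t)\kappa_0+(\sigma(s)-\sigma(t))\kappa_1$.

*Source.* The range $s\ge t/2$ is controlled by (4.5). For $s\le t/2$ the kernel is $y+O((|y|+\ell)(r+h^2/t))$, and the error term contributes $O(F\ell^3/t)$ by (4.3). Also $\int yE(s,y)\,dy=O(F(s)s^{-5/2}\log s)$ for large $s$. Hence $\int_0^{t/2}\!\int yE=\mathrm{const}+O(F/t)$. This proves (4.6).

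We have $L_2\le CF\sqrt t$. With (4.1), this shows that the first, third and fourth terms of $T$ are $O(F\ell/\sqrt t)$. The second is $\mathrm{const}+O(F\ell^2/\sqrt t)$, since its integrand is $O(F(s)s^{-3/2}\log s)$. This gives (4.7). ∎

We shall need two integrals. By analytic continuation of Euler's Beta integral, for $w>-1$,
$$\int_0^1\kappa_0r^{w-1}dr=\mathrm B(w,\tfrac12)-\frac1w,\qquad\int_0^1\kappa_1r^{w-1}\log r\,dr=\partial_w\mathrm B(w,-\tfrac12)+\frac1{w^2}.\tag{4.8}$$
The singularities at $w=0$ are removable, and the first integral equals $2\log2$ there. At $w=-\frac12$ we have $\mathrm B(w,\frac12)=0$, $\partial_w\mathrm B(w,\frac12)=-2\pi$ and $\partial_w\mathrm B(w,-\frac12)=-4\pi$.

## 5. Proof of Theorem B

**(a)** Take logarithms in (4.7).

**(b)** Put $w=1+k/2>-\frac12$ and $\alpha_0=\alpha2^{k+2}\Gamma(w+\frac12)$. Then $Ae^{\xi(t)}=\frac{\alpha_0}{2\sqrt\pi}t^{w-1}$, and
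$$L_1=\alpha_0t^{w+1/2}+\mathrm{const}+O(1/t),\qquad\frac{L_2}{2t}=\alpha_0t^w\frac{\Gamma(w+1)}{\Gamma(w+\frac12)}+O(1/t).$$
Let $\bar T$ be $T$ with $(\sigma,a)$ replaced by $(\xi,Ae^\xi)$, and with its first integral started at 1. For $w\ne0$, (4.8) gives
$$\bar T=\mathrm{const}+\alpha_0t^w\left[\xi\,\frac{\Gamma(w+1)}{\Gamma(w+\frac12)}-\frac{\xi\,\mathrm B(w,\frac12)+\frac k2\partial_w\mathrm B(w,-\frac12)}{2\sqrt\pi}\right]+O(\ell/t).$$
Since $\beta(k)=\Gamma(w)/\Gamma(w-\frac12)=-\mathrm B(w,-\frac12)/(2\sqrt\pi)$, the bracket equals $Q_k(\xi)$.

For $w=0$, the four terms of $\bar T$ are $\alpha_0/\sqrt\pi$ times $\xi$, $\xi^2/4$, $-\xi\log2$ and $0$, up to constants and $O(\ell/t)$. So in all cases
$$\bar T=\mathrm{const}+\alpha_0t^wQ_k(\xi)+O(\ell/t).$$

By (a), $\zeta=\sigma-\xi$ is $O(t^{-\theta'})$ for some $\theta'>\theta$. Insert this bound in $T-\bar T$ everywhere except in the increment $\sigma(s)-\sigma(t)$ for $s\ge t/2$. Using (4.1), we get
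$$T-\bar T=\mathrm{const}+O(t^{w-\theta})+O(F\,S[\zeta]),\qquad S[\zeta](t)=\int_{t/2}^t\frac{|\zeta(s)-\zeta(t)|}{(t-s)^{3/2}}ds.$$
For any function $\psi$ with $\dot\psi=O(1/t)$, put $\psi^\sharp(t)=\sup_{[t/2,t]}|\psi|$. Then
$$S[\psi]\le\int_0^\infty\min\Big(2\psi^\sharp,\frac{C\tau}t\Big)\frac{d\tau}{\tau^{3/2}}\le C\sqrt{\psi^\sharp/t}.\tag{5.1}$$

Suppose that $\zeta=\zeta_1+O(t^{-\omega})$, where $\dot\zeta_1=O(t^{-1-\theta})$. Then $S[\zeta]=O(t^{-\omega'})$ with $\omega'=\min(\frac12+\theta,\frac{1+\omega}2)$, and (4.6) gives
$$\zeta=\log\big(1+t^{-1/2}Q_k(\xi)+C_*t^{-(k+3)/2}\big)+O(t^{-\omega'}).$$
The logarithm has derivative $O(t^{-1-\theta})$, so the supposition holds with $\omega'$ in place of $\omega$. Starting from $\zeta_1=0$ and $\omega=0$, we reach $\omega=\frac12+\theta<1$ in finitely many steps.

**(c)** Now $L_1=\frac\alpha2\log t+\mathrm{const}+O(1/t)$ and $L_2=\alpha\sqrt{\pi t}+O(1)$. By (4.7), for a suitable $C_*$,
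$$F(s)=\tfrac\alpha2(\log s+C_*)+O(s^{-1/3})\qquad(s>0).$$
Let $\mathcal J_j[\psi]=\int_1^\infty\psi\,dr-\int_0^1\kappa_j\psi\,dr$. By (4.8),
$$\mathcal J_0[r^{-3/2}]=0,\qquad\mathcal J_0[r^{-3/2}\log r]=2\pi,\qquad\mathcal J_1[r^{-3/2}\log r]=4\pi.$$
Since $\sigma a$ is integrable, we may write
$$T=\mathrm{const}+\sigma(t)\Big(\frac{L_2}{2t}+t\mathcal J_0[a(tr)]\Big)+t\mathcal J_1\big[(\sigma(tr)-\sigma(t))a(tr)\big].$$
Each of the two terms multiplying $\sigma(t)$ equals $\frac{\alpha\sqrt\pi}{2\sqrt t}+O(t^{-5/6})$.

As $t\to\infty$, $\sigma(tr)-\sigma(t)\to-\frac32\log r$ and $F(tr)/F(t)\to1$. These quantities are bounded by $C|\log r|$ and $C(1+\log_+r)$ respectively. By dominated convergence, the last term of $T$ is $-(3\sqrt\pi+o(1))F/\sqrt t$.

Finally, $\alpha\sigma=-(3+o(1))F$. Hence $T=\mathrm{const}-(6\sqrt\pi+o(1))F/\sqrt t$, and (4.6) gives (c). ∎

## 6. Proof of Theorem A

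Now $F\asymp1$ and $a(s)\asymp(1+s)^{-3/2}$. The function $D$ is nonincreasing and tends to 0, while $tD(t)$ is nondecreasing. Moreover,
$$D\asymp J_1+\frac{J_3}t,\qquad J_1=\int_{\sqrt t}^\infty yv_0,\qquad J_3=\int_0^{\sqrt t}y^3v_0.\tag{6.1}$$
Write $\mathcal E$ for any quantity of the form $O(1/t)+o(D(t))$. For $0<\theta\le1$ put $\eta_\theta=D+t^{-\theta}$. Then $\eta_\theta(s)\le\eta_\theta(t)/r$ for $s\le t$. We also have
$$\frac1t\int_1^ts^{-1/2}D(s)\,ds=\mathcal E,\qquad\sqrt{D/t}=\mathcal E.\tag{6.2}$$
Indeed, both quantities are $O(1/t)$ if $tD$ is bounded. Otherwise $tD\to\infty$ and both are $o(D)$, the first by dominated convergence in $\int_1^ts^{-3/2}\frac{sD(s)}{tD(t)}ds$.

Since $L_1=\mathrm{const}-D$, (4.7) shows that $F$ has a limit $Z>0$. Define $x_\infty$ by $Z=2\sqrt\pi Ae^{x_\infty}$, and define $\rho$ by (1.1). Then $\dot\rho=O(1/t)$, and (4.7) gives
$$\rho=O(\eta_\theta)\tag{6.3}$$
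with $\theta=\frac13$.

### Step 1. Expansion of the kernels

Let $H_0=1$, $H_1=h$, $H_2=h^2-2s$ and $H_3=h^3-6sh$, where $h=y-\sigma(t)$ as before. Let $\chi_j(r)=\kappa_j(r)-(j+\frac12)r$, which is $O(r^2)$ near 0. For $j=0,1$,
$$\mathcal K_j=H_j-\frac{H_{j+2}}{4t}+h^j\chi_j(r)+R_j,$$
$$R_j=h^j\Big[(1-r)^{-j-1/2}\big(e^{-h^2/4(t-s)}-1\big)+\frac{h^2}{4t}\Big].$$
Define the truncated moments
$$N_j(t)=\int_{\{0<s<t\}\cup\{s=0,\ y\le\sqrt t\}}H_j\,d\Omega\qquad(0\le j\le3).$$

*The range $0<s\le t/2$.* Here $|R_j|\le C|h|^j(h^2s+h^4)/t^2$. By (4.1) and (4.3), the integral of $R_j$ against the layer and that of $h^j\chi_j+R_j$ against the source are both bounded by
$$Ct^{-2}\Big(\ell^5+\int_1^ts^{-1/2}(1+|\log r|)^5ds\Big)=O(t^{-3/2}).$$

*The range $s\ge t/2$.* On the layer $|h|\le C(1-r)$, so $R_j=O(1/t)$, and it contributes $O(t^{-3/2})$. Against the source, $H_j-H_{j+2}/4t$ contributes $O(t^{-3/2})$, and $\mathcal K_j$ is controlled by (4.5).

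*The initial part.* It leaves the remainders
$$P_j=\int h^j\Big[e^{-h^2/4t}-\Big(1-\frac{h^2}{4t}\Big)\mathbf 1_{y\le\sqrt t}\Big]W_0\,dy.$$
The exponentially decaying part of $W_0$ contributes $O(\ell^5/t^2)$. For the rest, (6.1) gives
$$\int_0^\infty\min\Big(1,\frac{y^4+\ell^4}{t^2}\Big)v_0\,dy\le Ct^{-1/2}\eta_1.$$
Hence $P_0=O(t^{-1/2}\eta_1)$. In $P_1$, the $h$-derivative of the factor multiplying $W_0$ is bounded by a constant times the same minimum. So replacing $h$ by $y$ costs $O(\ell t^{-1/2}\eta_1)=\mathcal E$, and
$$P_1=-D+J_1+\frac{J_3}{4t}+\mathcal E.$$

The identities (4.4) thus become
$$N_0-\frac{N_2}{4t}-\int_0^t\chi_0(r)a\,ds=O(t^{-1/2}\eta_1),\tag{6.4}$$
$$F=N_1-\frac{N_3}{4t}-I-D+J_1+\frac{J_3}{4t}+\mathcal E,\tag{6.5}$$
where
$$I=\int_0^t(\sigma(s)-\sigma(t))\chi_1(r)a\,ds.$$

### Step 2. The moments

The measure $\Omega$ is finite. In the first identity of (4.4), the range $s\ge t/2$ contributes $O(t^{-1/2})$. On $s\le t/2$ the kernel is bounded and tends pointwise to 1. So $\Omega$ has total mass zero, and therefore
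$$N_0(t)=\int_t^\infty a\,ds+O(t^{-1/2}\eta_1).\tag{6.6}$$
For $j=1,3$ we have $\partial_hH_j=jH_{j-1}$, and $H_j$ vanishes at $h=0$. The functions $N_j$ are locally absolutely continuous, and for a.e. $t\ge1$,
$$\dot N_j=-j\dot\sigma N_{j-1}+\frac{(\sqrt t-\sigma(t))^jW_0(\sqrt t)}{2\sqrt t}+O(t^{(j-6)/2}).$$
The last term comes from the source. Since $\sigma(t)=o(\sqrt t)$, integration gives
$$N_1=N_1(\infty)+\int_t^\infty\dot\sigma N_0\,ds-J_1+\mathcal E,\qquad\frac{N_3}t=-\frac3t\int_1^t\dot\sigma N_2\,ds+\frac{J_3}t+\mathcal E.$$
The terms $J_1$ and $J_3$ cancel in (6.5), which leaves
$$F=N_1(\infty)+\int_t^\infty\dot\sigma N_0\,ds+\frac3{4t}\int_1^t\dot\sigma N_2\,ds-I-D+\mathcal E.\tag{6.7}$$

### Step 3. Evaluation

Assume (6.3) with $\theta=\frac13$ or $\theta=\frac23$. Put $b=-3\sqrt\pi$, and write $\mathcal E_\theta$ for $\mathcal E+O(t^{-1/2-\theta})$. Any $O(t^{-1/2}\eta_\theta)$ is of this form. For $s\ge1$,
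$$a(s)=\frac Z{2\sqrt\pi}s^{-3/2}\big(1+bs^{-1/2}+O(\eta_\theta(s))\big),$$
$$\dot\sigma(s)=-\frac3{2s}-\frac b{2s^{3/2}}+O\Big(\frac{1+\log s}{s^2}\Big)+\dot\rho(s).$$
Replacing $\kappa_j$ by $\chi_j$ in (4.8) adds $-\frac1{2(w+1)}$ and $\frac3{2(w+1)^2}$ to the two right sides, and extends the formulas to $w>-2$. This gives
$$\int_0^1\frac{\chi_0}{r^{3/2}}dr=1,\qquad\int_0^1\frac{\chi_0}{r^2}dr=\frac12+\log2,\qquad\int_0^1\frac{\chi_1\log r}{r^{3/2}}dr=10-4\pi.$$
In the integrals containing $\chi_j$, the range $s\le1$ contributes $O(\ell/t^2)$. The other errors are controlled by $\eta_\theta(s)\le\eta_\theta(t)/r$, because $\chi_0r^{-5/2}$ and $\chi_1r^{-5/2}\log r$ are integrable on $(0,1)$.

From (6.6) and then (6.4),
$$N_0=\frac Z{\sqrt\pi}\Big(\frac1{\sqrt t}+\frac b{2t}\Big)+O(t^{-1/2}\eta_\theta),$$
$$N_2=\frac Z{\sqrt\pi}\big(2\sqrt t+b(1-2\log2)\big)+O(t^{1/2}\eta_\theta).$$
We insert these in (6.7). Against the error terms we use $\dot\sigma=O(1/s)$. Against the explicit terms we integrate $\dot\rho$ by parts and use (6.3). With (6.2), we obtain
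$$\int_t^\infty\dot\sigma N_0\,ds=-\frac{3Z}{\sqrt{\pi t}}+\mathcal E_\theta,\tag{6.8}$$
$$\begin{aligned}\frac3{4t}\int_1^t\dot\sigma N_2\,ds&=\frac{3Z}{4\sqrt\pi\,t}\int_1^t\Big(-\frac3{\sqrt s}-\frac{b(5-6\log2)}{2s}\Big)ds+\mathcal E_\theta\\&=-\frac{9Z}{2\sqrt{\pi t}}+Z\mu_*\frac{\log t}t+\mathcal E_\theta.\end{aligned}\tag{6.9}$$

In $I$, replacing $a$ by $\frac Z{2\sqrt\pi}s^{-3/2}$ costs $\mathcal E_\theta$, by (4.1). Next, for $1\le s\le t$,
$$\sigma(s)-\sigma(t)=-\tfrac32\log r+O(s^{-1/2}-t^{-1/2})+\rho(s)-\rho(t).$$
The middle term contributes $O(1/t)$. The increment of $\rho$ contributes $O(t^{-1/2}\eta_\theta)$ on $s\le t/2$, and $O(S[\rho])$ on $s\ge t/2$. Hence
$$-I=\frac{3Z(10-4\pi)}{4\sqrt{\pi t}}+\mathcal E_\theta+O(S[\rho]).\tag{6.10}$$

The coefficients of $Z/\sqrt{\pi t}$ in (6.8)–(6.10) sum to $-3-\frac92+\frac{15}2-3\pi=-3\pi$. Letting $t\to\infty$ in (6.7) shows that $N_1(\infty)=Z$. Therefore
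$$\frac FZ=1+\frac b{\sqrt t}+\mu_*\frac{\log t}t-\frac DZ+\mathcal E_\theta+O(S[\rho]).$$
On the other hand, the definition of $\rho$ gives
$$\frac FZ=1+\frac b{\sqrt t}+\mu_*\frac{\log t}t+(1+o(1))\rho+O(1/t).$$
Comparing the two and using (5.1),
$$(1+o(1))\rho=-\frac DZ+\mathcal E+O(t^{-1/2-\theta})+O\Big(\sqrt{\rho^\sharp/t}\Big).\tag{6.11}$$

### Step 4. Conclusion

With $\theta=\frac13$, (6.11) yields $\rho=O(\eta_{2/3})$. We may therefore take $\theta=\frac23$, and then $t^{-1/2-\theta}=O(1/t)$. Young's inequality gives, for large $t$,
$$|\rho(t)|\le C\eta_1(t)+\tfrac14\rho^\sharp(t).$$
Since $\eta_1(s)\le2\eta_1(t)$ on $[t/2,t]$, the finite quantity $Y(t)=\sup_{[1,t]}|\rho|/\eta_1$ satisfies $Y\le C+Y/2$. So $\rho=O(\eta_1)$. By (6.2), $\sqrt{\rho^\sharp/t}=\mathcal E$. Now (6.11) reads $\rho=-D/Z+\mathcal E$, which is the asserted formula.

Each bound on $\rho$ in items 1–3 is thus equivalent to the same bound on $D$.

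For item 1, (6.1) and Fubini's theorem give
$$cJ_1\le D\le\frac Ct\int_0^{\sqrt t}R\Big(\int_R^\infty yv_0\,dy\Big)dR,$$
which proves both directions.

For item 2, necessity follows from $J_3\le CtD$. Conversely, if $\int_0^Ry^3v_0=o(\log R)$, summing over dyadic intervals gives $\int_R^\infty yv_0=o(R^{-2}\log R)$, and (6.1) applies.

For item 3, $4tD(t)$ increases to $\int_0^\infty y^3v_0$ by monotone convergence. ∎

## 7. Proof of Theorem D

We first check that in both cases, for some $n$ and all $z\in\mathbb R$,
$$|\dot\xi|\le Ct^{-\theta},\qquad\big|e^{-\lambda\xi}\Phi(t,\mu t+\xi+z)-1\big|\le Ct^{-\theta}(1+|z|)^n.\tag{7.1}$$
For $\mu t/4\le y\le2\mu t$, the Gaussian formula gives
$$\Phi\asymp t^\nu,\qquad|\Phi_y|\le Ct^{\nu-1/2},\qquad|\Phi_t|\le Ct^{\nu-1}.$$
In the first case these bounds give $\xi=\frac\nu\lambda\log t+O(1)$, and (7.1) follows for $|z|\le\mu t/2$.

In the second case, Taylor's formula gives $\Phi(t,y)=\alpha y^\nu(1+O(1/t))$ in the same range. So for $|z|\le\mu t/2$,
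$$\Phi(t,\mu t+\xi+z)=\alpha(\mu t)^\nu\Big(1+\frac{\nu^2}{\lambda\mu}\frac{\log t}t+O\Big(\frac{1+|z|}t\Big)\Big),$$
which is again (7.1). For $|z|\ge\mu t/2$, (7.1) follows in both cases from the polynomial growth of $\Phi$.

Put $z=x-c_\lambda t-\xi(t)$ and $\mathcal P=\partial_t-\partial_x^2-1$. The solution of $\mathcal Pu^{\rm lin}=0$ with datum $u_0$ is
$$u^{\rm lin}=e^{-\lambda(x-c_\lambda t)}\Phi(t,x-2\lambda t)\ge u.$$
By (7.1), the difference $\Delta=u^{\rm lin}-e^{-\lambda z}$ satisfies $|\Delta|\le Ct^{-\theta}(1+|z|)^ne^{-\lambda z}$.

Fix $\lambda'$ with $\lambda<\lambda'<\min(1,(1+4\varepsilon)\lambda)$. The function $\Theta_\lambda=U_\lambda-e^{-\lambda z}$ solves $\Theta_\lambda''+c_\lambda\Theta_\lambda'+\Theta_\lambda=g(U_\lambda)$ and is $o(e^{-\lambda z})$ at $+\infty$. Variation of constants gives $|\Theta_\lambda|+|\Theta_\lambda'|\le Ce^{-\lambda'z}$ on $\mathbb R$.

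Let $d=u-u^{\rm lin}-\Theta_\lambda(z)$, so that $u-U_\lambda=d+\Delta$. Write $g(u)-g(U_\lambda)=q\,(u-U_\lambda)$, where $0\le q\le C\min(1,u^{\rm lin}+U_\lambda)^{4\varepsilon}$. Then
$$(\mathcal P+q)d=-q\Delta+\dot\xi\,\Theta_\lambda'=O(t^{-\theta}e^{-\lambda'z})\quad\text{on }\mathbb R.$$
Since $\lambda<\lambda'<1/\lambda$, for $t\ge t_0$ with $t_0$ large we have
$$\mathcal P(t^{-\theta}e^{-\lambda'z})=\big(c_\lambda\lambda'-\lambda'^2-1+o(1)\big)t^{-\theta}e^{-\lambda'z}\ge ct^{-\theta}e^{-\lambda'z}.$$
On $[0,t_0]$ we have $g(u)\le C\min(1,u^{\rm lin})^{1+4\varepsilon}\le Ce^{-\lambda'x}$. Duhamel's formula therefore gives $|d(t_0,\cdot)|\le Ce^{-\lambda'z}$. By the maximum principle, $|d|\le Ct^{-\theta}e^{-\lambda'z}$ for all $t\ge t_0$. Together with the bound on $\Delta$, this proves the main estimate.

That estimate gives $u\ge c$ on $1\le z\le2$ for large $t$. The last paragraph of the proof of Lemma 1 then gives (2.3) with $c_\lambda t+\xi$ in place of $2t+\sigma_0$. If $f'(1)<0$, the barrier $C(t^{-\theta}+e^{-\delta'(x+t)})$, used as in Section 3, gives the uniform bound on $x\ge0$. ∎
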